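\documentclass[10pt,oneside]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[paper=a4paper,text={135mm,216mm},centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\cC{\mathcal{C}}
\def\csum{\mathbin{\#}}
\def\wt{\widetilde}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Knot reversal, rational concordance, and finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{rational concordance, knot reverse, signature, finite cover}

\begin{abstract}
We give an elementary proof of Taehee Kim's theorem that the rational knot concordance group has infinite rank modulo the classes fixed by string reversal. In place of von Neumann $\rho$-invariants, we use the multiplicativity of the ordinary signature of a closed 4-manifold under finite covers.
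\end{abstract}
\maketitle

\section{Introduction}\label{section:introduction}

Changing the string orientation of an oriented knot $K\subset S^3$ produces its {\it reverse} $\tau(K)$. The mirror image of $\tau(K)$ is written $-K$. A knot is {\it rationally slice} if it bounds a smooth disk in some rational homology 4-ball with boundary $S^3$, and $K$ and $J$ are {\it rationally concordant} if $K\csum -J$ is rationally slice. The equivalence classes form a group $\cC_\Q$ under connected sum. Reversal is an automorphism of this group, and we write $\Fix(\tau)$ for its fixed subgroup.

Knots that differ from their reverses were found by Trotter \cite{Trotter}. The corresponding problem for concordance was treated with Casson--Gordon theory by Livingston \cite{Livingston}, Naik \cite{Naik}, and Kirk and Livingston \cite{Kirk-Livingston}, and topologically slice examples were given by Kim and Livingston \cite{Kim-Livingston}. For rational concordance, Kim proved the following theorem, from which he also deduced results on cables and mutants. Our purpose is to give it a simpler proof.

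\begin{theorem}[{\cite[Theorem~1.1]{Kim}}]\label{theorem:main}
There are infinitely many knots whose classes in $\cC_\Q/\Fix(\tau)$ are linearly independent. None of these knots is rationally concordant to its reverse.
\end{theorem}

The proof in \cite{Kim}, which is the only earlier one we know, rests on the $\rho^{(2)}$-invariant obstruction of Cochran, Orr, and Teichner \cite{COT} and its extension to rational concordance by Cha \cite{Cha}. It requires connected sum and satellite formulas for $\rho^{(2)}$, a comparison of Blanchfield forms and metabelian representations under the substitution $t\mapsto t^c$, and knots with linearly independent signature integrals. We use none of these. Apart from textbook algebraic topology and handle calculus, we need one consequence of the Hirzebruch signature theorem \cite[\S19]{Milnor-Stasheff}: if $X\to N$ is a $k$-fold cover of closed oriented 4-manifolds, then
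\begin{equation}\label{equation:signature}
\sigma(X)=k\,\sigma(N).
\end{equation}

The idea is to cap off the exterior of a rational slice disk so as to obtain a closed 4-manifold with $\sigma=\chi$. Every connected finite cover then has $b_2^-=b_1-1$. The cap contains immersed spheres of square $+1$, each with one positive double point. In a suitable family of finite covers $b_1$ stays bounded, while one of these spheres lifts to arbitrarily many disjoint embedded spheres of square $-1$. This is a contradiction. Like Kim's proof, the argument also works in the topological category (Remark~\ref{remark:top}).

Several ingredients are borrowed. Our knots are the example of \cite[Section~3]{Kim} and its variants with more twisting between the bands. Detecting reversal through the eigenvalues of a deck transformation is the method of \cite{Naik,Kirk-Livingston,Kim}. Lemma~\ref{lemma:exterior} is a case of Milnor's finiteness and duality theorems \cite{Milnor}. Controlling a $q$-fold cover of an infinite cyclic cover by mod $q$ homology, and comparing signatures in cyclic covers of growing degree, are ideas of Casson and Gordon \cite{Casson-Gordon}. The closest relatives of our obstruction are the theorems of Gilmer and Cooper on signatures of curves of self-linking zero on a Seifert surface (see \cite{Gilmer-Livingston}), and the cobordism given by surgery on such curves is used in \cite{CHL,Cochran-Davis}. What we add is the count of $(-1)$-spheres, which makes it unnecessary to define or compute any signature invariant of a knot or a 3-manifold.

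We prove the obstruction, Theorem~\ref{theorem:obstruction}, in Section~\ref{section:obstruction}. We apply it to one knot in Section~\ref{section:single-example} and to an infinite family in Section~\ref{section:proof}.

Throughout, $q$ is a prime, and homology and cohomology have coefficients in $\F=\Z/q$ unless others are shown. Betti numbers $b_i$ are rational, and $b_2^-$ is the negative index of the intersection form.

\section{A rational sliceness obstruction}\label{section:obstruction}

Write $M_L$ for the 0-surgery on a knot $L$. Suppose that $L$ bounds a disk in a rational homology ball $V$, and let $W$ be the exterior of the disk, so that $\partial W=M_L$. Take $q$ large enough that $V$ is $\F$-acyclic. By excision, $W$ has the homology of a circle over both $\Q$ and $\F$, with $H_1$ generated by a meridian of $L$. Hence there is an epimorphism $\phi\colon H_1(W;\Z)\to\Z$, and it sends the meridian to some $c\ne0$. Let $\wt W$ be the associated infinite cyclic cover, with deck group $\langle t\rangle$. Each component of $\partial\wt W$ is a copy of the infinite cyclic cover $\wt M_L$, with deck group $\langle t^c\rangle$.

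\begin{lemma}\label{lemma:exterior}
The groups $H_k(\wt W)$ are finite. If $H_1(\partial\wt W)\neq0$, then the map $H_1(\partial\wt W)\to H_1(\wt W)$ is nonzero.
\end{lemma}

\begin{proof}
Consider the Wang sequence
\[
\cdots\to H_k(\wt W)\xrightarrow{t-1}H_k(\wt W)\to H_k(W)\to H_{k-1}(\wt W)\to\cdots.
\]
Here $H_k(W)=0$ for $k\ge2$, and $H_1(W)\to H_0(\wt W)$ is a surjection $\F\to\F$, hence injective. So $t-1$ is onto for $k\ge1$. A finitely generated module over the PID $\Lambda=\F[t^{\pm1}]$ on which $t-1$ is onto has no free summand, and is therefore finite.

Put $h_k=\dim H_k(\wt W)$ and $d_k=\dim H_k(\partial\wt W)$. Poincar\'e duality and universal coefficients over $\Lambda$ identify $H_k(\wt W,\partial\wt W)$ with the vector space $\Ext^1_\Lambda(H_{3-k}(\wt W),\Lambda)$, which has dimension $h_{3-k}$. Thus $h_3=0$ and all $d_k$ are finite. The same reasoning for $\partial W$ gives $d_2=d_0$. If the map in the statement is zero, the exact sequence of the pair breaks into
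\begin{gather*}
0\to H_3(\wt W,\partial\wt W)\to H_2(\partial\wt W)\to H_2(\wt W)\to H_2(\wt W,\partial\wt W)\to H_1(\partial\wt W)\to0,\\
0\to H_1(\wt W)\to H_1(\wt W,\partial\wt W)\to H_0(\partial\wt W)\to H_0(\wt W)\to0.
\end{gather*}
Then $h_0-d_0+h_2-h_1+d_1=0$ and $h_1-h_2+d_0-h_0=0$. Adding these gives $d_1=0$.
\end{proof}

Next we describe the cap. Let $P$ be the disk bundle over $S^2$ of Euler number $-1$ with one positive self-plumbing. Its core is an immersed sphere with one double point, whose homology class has square $-1+2=1$. We have $P\simeq S^1\vee S^2$, and $\pi_1P=\Z$ is generated by a loop that changes sheets at the double point. In any nontrivial connected cover of $P$ the immersion therefore lifts to an embedding. The normal bundle is unchanged, so {\it the lifted sphere has square $-1$}.

The standard Kirby diagram of $P$ is a Whitehead link with one component dotted and the other framed $+1$ \cite[Section~6.1]{Gompf-Stipsicz}. The components are unknotted and have linking number zero. Replacing the dot by a zero and blowing down the other component shows that $\partial P=M_T$ for a knot $T$. (It is a trefoil, although the proof does not use this.) The map $H_1(\partial P;\Z)\to H_1(P;\Z)$ is an isomorphism, since both groups are infinite cyclic on a meridian of the dotted circle.

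\begin{lemma}\label{lemma:spheres}
Let $N$ be a closed connected oriented 4-manifold with $\sigma(N)=\chi(N)$, and let $\wt N$ be a connected infinite cyclic cover with $H_1(\wt N)$ finite. Then every orientation-preserving embedding $P\to\wt N$ induces the zero map on $H_1$.
\end{lemma}

\begin{proof}
Otherwise some $u\in H^1(\wt N)$ is nonzero on $P$. The $q$-fold cyclic cover $\wt X\to\wt N$ determined by $u$ is connected and contains an embedded sphere $S$ of square $-1$. We have $H_1(\wt X)=H_1(\wt N;\F[\Z/q])$, and the powers of $x-1$ filter the coefficient module $\F[\Z/q]=\F[x]/(x-1)^q$ with $q$ quotients, each the trivial module $\F$. Hence
\[
d:=\dim H_1(\wt X)\le q\dim H_1(\wt N)<\infty.
\]

Let $t$ generate the deck group of $\wt N$. Since $H^1(\wt N)$ is finite, $t^r$ fixes $u$ for some $r>0$. By the Wang sequence, $u$ is pulled back from a class on $\wt N/\langle t^r\rangle$. That class determines a $q$-fold cover $X$ of $\wt N/\langle t^r\rangle$, and $\wt X$ is an infinite cyclic cover of $X$, with deck group $\langle z\rangle$, say. Each $X_m=\wt X/\langle z^m\rangle$, $m>0$, is a connected finite cover of $N$, so \eqref{equation:signature} gives
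\[
0=\chi(X_m)-\sigma(X_m)=2-2b_1(X_m)+2b_2^-(X_m).
\]
The Wang sequence gives $b_1(X_m)\le\dim H_1(X_m)\le d+1$. Thus $b_2^-(X_m)\le d$ for all $m$.

As $S$ is compact, there is $k>0$ such that the spheres $z^{kj}S$, $j\in\Z$, are pairwise disjoint. They project to $d+1$ disjoint embedded spheres of square $-1$ in $X_{k(d+1)}$, a contradiction.
\end{proof}

Let $\lambda$ be a nonzero rational number. We say that an oriented knot has {\it type $\lambda$} if it has a genus one Seifert surface containing simple closed curves $\alpha$ and $\beta$, meeting transversely in one point, such that $\alpha$ has the knot type of $T$, $\beta$ has that of the mirror image of $T$, and
\[
\lk(\alpha^+,\alpha)=\lk(\beta^+,\beta)=0,\qquad \frac{\lk(\alpha^+,\beta)}{\lk(\alpha^-,\beta)}=\lambda.
\]
The superscripts denote push-offs to the positive and negative sides of the surface, and the orientations of $\alpha$ and $\beta$ are immaterial. Since $\lk(\beta^\pm,\alpha)=\lk(\alpha^\mp,\beta)$, we also have
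\begin{equation}\label{equation:swap}
\frac{\lk(\beta^+,\alpha)}{\lk(\beta^-,\alpha)}=\lambda^{-1}.
\end{equation}

\begin{theorem}\label{theorem:obstruction}
Let $L$ be a connected sum of $g\ge1$ knots of types $\lambda_1,\dots,\lambda_g$. If $\lambda_i\lambda_j\ne1$ for all $i$ and $j$, then $L$ is not rationally slice.
\end{theorem}

\begin{proof}
Let $F$ be the boundary connected sum of the given Seifert surfaces, with curves $\alpha_i$ and $\beta_i$. Suppose that $L$ is rationally slice, and take $W$, $\phi$, and $q$ as above. We choose $q$ so large that all the numbers $\lk(\alpha_i^\pm,\beta_i)$ and $\lambda_i\lambda_j-1$ are units mod $q$. Let $A$ and $B$ be the subspaces of $H_1(\wt W)$ spanned by all lifts of the $\alpha_i$ and by all lifts of the $\beta_i$, respectively.

A class in $H_1(S^3\setminus F)$ is determined by its linking numbers with the $\alpha_i$ and $\beta_i$. Hence both push-off maps $H_1(F)\to H_1(S^3\setminus F)$ are isomorphisms, with $\alpha_i^+=\lambda_i\alpha_i^-$ and $\beta_i^+=\lambda_i^{-1}\beta_i^-$. By the usual Seifert surface presentation of the Alexander module, a lift of $F$ gives an isomorphism $H_1(F)\cong H_1(\wt M_L)$, and a generator $s=t^{\pm c}$ of the deck group of $\wt M_L$ acts by
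\[
s\alpha_i=\lambda_i\alpha_i,\qquad s\beta_i=\lambda_i^{-1}\beta_i.
\]
As $s$ commutes with $t$, these equations hold for all lifts to $\wt W$. So $s$ is diagonalizable on $A$ and on $B$, with no eigenvalue in common, and $A\cap B=0$. On the other hand, $A+B$ is the image of $H_1(\partial\wt W)$, which is nonzero by Lemma~\ref{lemma:exterior}. We will reach a contradiction by showing that $A=B$.

First we close up $W$. Let $Y$ be the 0-surgery on the link $\alpha_1\cup\dots\cup\alpha_g$ in $S^3$. This link is a split union of copies of $T$, so $Y$ bounds the boundary connected sum $Q$ of $g$ copies of $P$. The 0-framing of $\alpha_i$ is the framing given by $F$. Thus $F$ compresses in $Y$, along the $\alpha_i$, to a disk $\Delta$ bounded by $L$. It follows that attaching 0-framed 2-handles to $W$ along the $\alpha_i$ changes its boundary to $Y\csum(S^1\times S^2)$, where the second summand comes from the surgery on $L$ in a ball around $\Delta$. Attach a 3-handle along $\{\mathrm{pt}\}\times S^2$ to obtain a manifold $Z$ with boundary $Y$, and put
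\[
N=Z\cup_Y Q,
\]
oriented so as to agree with $Q$.

The $\alpha_i$ are null-homologous in $M_L$, and $H_1(Y;\Z)\to H_1(Q;\Z)$ is an isomorphism. Hence $H_1(N;\Z)\cong H_1(W;\Z)$ and $b_1(N)=1$. Also
\[
\chi(N)=\chi(W)+g-1+\chi(Q)=g,
\]
so $b_2(N)=g$. The cores of the copies of $P$ give $g$ orthogonal classes of square $1$. Therefore $\sigma(N)=g=\chi(N)$.

Let $\wt N\supset\wt Z\supset\wt W$ be the covers determined by $\phi$. The curves $\beta_i^+$ miss $F$, so we may take the attaching regions of all the handles to miss them, and they then lie in $Y$. Their linking matrix with the $\alpha_j$ is nonsingular, so they span $H_1(Y;\Q)\cong H_1(Q;\Q)$. They are null-homologous in $M_L$, so $\phi$ vanishes on $H_1(Q;\Z)$. Thus $\wt N$ consists of $\wt Z$ and copies of $Q$ attached along copies of $Y$, and the Mayer--Vietoris sequence gives
\[
H_1(\wt N)\cong H_1(\wt Z)\cong H_1(\wt W)/A.
\]
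This group is finite by Lemma~\ref{lemma:exterior}. By Lemma~\ref{lemma:spheres}, each lift of $P$, and hence each lift of $Q$, induces the zero map to $H_1(\wt N)$. Every lift of $\beta_i^+$ lies in a lift of $Q$, so $B\subset A$.

Now exchange the roles of the $\alpha_i$ and the $\beta_i$. The 0-surgery on $\beta_1\cup\dots\cup\beta_g$ is $-\partial Q$. The sign makes no difference, since we orient $N$ by means of $Q$. We conclude that $A\subset B$, and so $A=B$.
\end{proof}

\section{A single example}\label{section:single-example}

Fix an integer $n\ge1$. Take a disk with two unknotted, untwisted bands that wind around each other so as to form a genus one surface with Seifert matrix
\[
\begin{pmatrix}0&n+1\\ n&0\end{pmatrix}.
\]
Tie $T$ into the first band and its mirror image into the second, keeping both framings zero. The boundary is a knot $K_n$ of type $(n+1)/n$. For $n=1$ we may take the satellite of $9_{46}$ in \cite[Section~3]{Kim}, suitably oriented.

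\begin{lemma}\label{lemma:type}
If $K$ has type $\lambda$, then $\tau(K)$ and $-K$ have type $\lambda^{-1}$, and $-\tau(K)$ has type $\lambda$.
\end{lemma}

\begin{proof}
Reversing $K$ exchanges the two sides of the Seifert surface, which inverts $\lambda$. Passing to $-K$ reverses the orientations of both the surface and $S^3$. This preserves the positive side, negates all linking numbers, and exchanges the knot types of $\alpha$ and $\beta$. So $-K$ has type $\lambda^{-1}$ by \eqref{equation:swap}. The last assertion follows from the first two.
\end{proof}

Thus both summands of $K_n\csum-\tau(K_n)$ have type $(n+1)/n$. By Theorem~\ref{theorem:obstruction}, $K_n$ and $\tau(K_n)$ are distinct in $\cC_\Q$.

\section{Proof of Theorem~\ref{theorem:main}}\label{section:proof}

The same observation applies to linear combinations, and gives Theorem~\ref{theorem:main} in the following form.

\begin{proposition}
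The classes of $K_1,K_2,\dots$ form a basis of a free abelian subgroup of $\cC_\Q/\Fix(\tau)$.
\end{proposition}

\begin{proof}
Suppose that $\tau$ fixes a finite sum $\sum m_n[K_n]$ in which some integer $m_n$ is nonzero. Then
\[
L=\mathop{\#}_n\, m_n\bigl(K_n\csum-\tau(K_n)\bigr)
\]
is rationally slice. By Lemma~\ref{lemma:type}, the $n$th term is a connected sum of $2|m_n|$ knots, all of type $(n+1)/n$ if $m_n>0$ and all of type $n/(n+1)$ if $m_n<0$. The numbers $(n+1)/n$ are distinct and greater than $1$, so no type in this list is the reciprocal of a type in the list. This contradicts Theorem~\ref{theorem:obstruction}.
\end{proof}

\begin{remark}\label{remark:top}
The proof applies without change to locally flat disks in topological rational homology balls. Such disks have normal bundles \cite[Section~9.3]{Freedman-Quinn}, compact topological manifolds have the homotopy type of finite complexes, and \eqref{equation:signature} holds for closed oriented topological 4-manifolds \cite{Schafer}. See \cite{FNOP} for an account of these facts. The $K_n$ are therefore also independent modulo $\Fix(\tau)$ in the topological rational concordance group.
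\end{remark}

\end{document}
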